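\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\CC{\mathbb{C}}
\def\mm{\mathfrak{m}}
\def\SW{\mathrm{SW}}
\def\NE{\mathrm{NE}}
\def\NW{\mathrm{NW}}
\def\SE{\mathrm{SE}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Shortest descriptions of Schubert patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about the number of Pl\"ucker coordinates needed to cut out a Schubert variety, as a set, near one of its cells. Fomin and Zelevinsky~\cite{FZ} treated the open cell. For $SL_n$, we find the exact answer near every cell.

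\subsection{The problems}
Let $G$ be a simply connected complex simple group of rank~$r$, with Borel subgroup~$B$, maximal torus $T\subset B$, Weyl group~$W$, simple reflections~$s_i$, and fundamental weights~$\omega_i$. For $w\in W$, let $\pi_w\in G/B$ be the corresponding $T$-fixed point, $X_w^\circ=B\pi_w$ the Schubert cell, and $X_w$ its closure. Each weight $\gamma\in W\omega_i$ gives a Pl\"ucker coordinate $p_\gamma$ of level~$i$. A \emph{description} of a subset of $G/B$ is a system of equations $p_\gamma=0$ and inequalities $p_\gamma\ne0$ having that subset as its set of solutions.

The main theorem of \cite{FZ} (Theorem~4.8 and Corollary~4.9 there) describes each cell $X_w^\circ$ of type $A$, $B$, $C$, or $G_2$ by $\codim X_w$ equations and at most $r$ inequalities. The cell is one of the affine open sets
\[
Y_{v,w}=X_w\cap U_v,\qquad U_v=\{x: p_{v\omega_i}(x)\neq0\text{ for all }i\},\qquad v\le w,
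\]
which cover $X_w$ and are called its \emph{patches}. Indeed, $Y_{v,w}$ is a neighborhood of $X_v^\circ$ in~$X_w$, and $Y_{w,w}=X_w^\circ$.

\begin{problem}\label{prob:patch}
\emph{(Short descriptions of patches)} Find a description of $Y_{v,w}$ with the fewest equations and inequalities. In particular, decide when $\codim X_w$ equations are enough.
\end{problem}

We write $\nu(v,w)$ for the least number of equations in a description of~$Y_{v,w}$, and $\mu(v,w)$ for the least number of generators of the ideal of $X_w$ in the local ring of $G/B$ at~$\pi_v$. These numbers are of a different nature. For $G=Sp_6$, both $\nu<\mu$ and $\nu>\mu$ occur.

The descriptions in \cite{FZ} come with an algorithm that finds the cell of an unknown point by testing which Pl\"ucker coordinates vanish. It makes $O(r^2)$ tests.

\begin{problem}\label{prob:rec}
\emph{(Faster recognition)} Can a randomized or quantum algorithm lower this order of growth?
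\end{problem}

\subsection{Overview}
Section~\ref{sec:example} contains an example, and Section~\ref{sec:prelim} fixes the notation.

Our main result, Theorem~\ref{th:main}, solves Problem~\ref{prob:patch} for $G=SL_n$ and all $v\le w$. It gives an explicit description of $Y_{v,w}$ that minimizes the numbers of equations and of inequalities simultaneously. There is one inequality for each $i$ with $vs_i\le w$, and one equation for each \emph{critical triple}, a combinatorial object read off from $v$ and~$w$. For $v=w$ the equations are those of~\cite{FZ}. The theorem also shows that
\begin{equation}\label{eq:numu}
\nu(v,w)=\mu(v,w)\qquad\text{in type }A.
\end{equation}
Thus the bound of $\codim X_w$ equations extends from the open cell to exactly those patches $Y_{v,w}$ for which $X_w$ is a local complete intersection at~$\pi_v$. The description is established in Section~\ref{sec:short}. The heart of the paper is the proof, in Section~\ref{sec:lower}, that no shorter one exists.

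In Section~\ref{sec:types} we show that the same bound holds at all smooth points of all Schubert varieties if and only if $G$ has type~$A$ or rank~$2$. Section~\ref{sec:rec} settles Problem~\ref{prob:rec}: the optimal order is $r^2$ for randomized algorithms and $r^{3/2}$ for quantum ones.

\subsection{Comments}
Earlier work on equations of patches concerns their ideals. Determinantal generators go back to Fulton~\cite{Fu}, and they form Gr\"obner bases by Woo and Yong~\cite{WY} and Neye~\cite{Ne}. \'Ulfarsson and Woo~\cite{UW} found $\codim X_w$ generators at $v=e$ for every type~$A$ Schubert variety that is a local complete intersection. Gao and Yong~\cite{GY} found minimal generators for matrix Schubert varieties. Our Lemma~\ref{lem:compare} extends their way of discarding minors by Laplace expansion, and their proof of minimality also uses test points and inequalities for rank functions.

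For us, generators of the ideal are a means to the upper bound. Their minimality would not give the lower bound, since the equations in a description need not generate the ideal, even in type~$A$. For the lower bound we follow the plan of \cite[Proposition~6.3]{FZ}, which is to exhibit many flags outside $X_w$ such that each equation excludes few of them. The flags used there are $T$-fixed, whereas $U_v$ contains only one fixed point, so a different construction is needed.

We do not determine $\nu(v,w)$ in general outside type~$A$, and we make no claim about descriptions by arbitrary polynomials.

\section{Example: $G=SL_6$}\label{sec:example}

For $G=SL_n$, a point of $G/B$ is a flag $x=(F_1\subset\dots\subset F_n=\CC^n)$. The Pl\"ucker coordinates $p_J$ are indexed by subsets $J\subset[1,n]$, and $p_J(x)\ne0$ means that $F_{|J|}$ projects isomorphically onto~$\CC^J$. Put $E_j=\langle e_1,\dots,e_j\rangle$.

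Take $v=e$ and $w=354612$. The variety $X_w$ has codimension~$6$ and is given by $F_1\subset E_3$, $F_3\subset E_5$, $E_1\subset F_5$. Its ideal in $U_e$ is generated by
\begin{equation}\label{eq:six}
p_4,\ p_5,\ p_6,\ p_{16},\ p_{126},\ p_{23456}.
\end{equation}
The same subset of $U_e$ is cut out by
\begin{equation}\label{eq:nine}
p_4,\ p_5,\ p_{126},\ p_{136},\ p_{246},\ p_{256},\ p_{346},\ p_{356},\ p_{23456}.
\end{equation}
To see this, suppose that these nine coordinates vanish. Then $F_1$ is spanned by a vector $e_1+ae_2+be_3+ze_6$, and $e_1\in F_5$. If $z\neq0$, the equations of level~$3$ force $e_2,e_3\in F_3$. Hence $e_6\in F_5$, which is impossible in~$U_e$. So $z=0$, and the three inclusions follow.

The list \eqref{eq:nine} does not generate the ideal. As functions on $U_e$, the minimal generators $p_6/p_1$ and $p_{23456}/p_{12345}$ have the same $T$-weight, and \eqref{eq:nine} has only one member of that weight. Thus a generator can be traded for other equations. We shall prove that such trades never shorten the list.

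\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:lower}, we take $G=SL_n$ and fix permutations $v\le w$.

\subsection{Dots and nodes}
We draw a permutation $y$ as the set of \emph{dots} $(s,y(s))$ in the Cartesian plane, and refer to a dot by its column~$s$. A \emph{node} is a pair $a=(i,j)$ of integers in $[0,n]$. Nodes are partially ordered componentwise. A node divides the dots into four sets:
\begin{align*}
\NW_y(a)&=\{s\le i: y(s)>j\}, & \NE_y(a)&=\{s>i: y(s)>j\},\\
\SW_y(a)&=\{s\le i: y(s)\le j\}, & \SE_y(a)&=\{s>i: y(s)\le j\}.
\end{align*}
We omit the subscript when $y=v$. The \emph{rank function} of $y$ is $\rho_y(a)=|\SW_y(a)|$. Note that $|\NE_y(a)|=n-i-j+\rho_y(a)$. For a function $f$ on nodes, put
\[
\Delta f(i,j)=f(i,j)-f(i-1,j)-f(i,j-1)+f(i-1,j-1).
\]
Then $\Delta\rho_y$ is the indicator function of the dots of~$y$.

We use the following standard facts. The cell $X_y^\circ$ consists of the flags with $\dim(F_i\cap E_j)=\rho_y(i,j)$ for all $i,j$. We have $y\le w$ if and only if $\rho_y\ge\rho_w$. Finally (see \cite[Lemma~3.4]{FZ}),
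\begin{equation}\label{eq:vanish}
p_J|_{X_w}=0\iff |J\cap[1,j]|<\rho_w(|J|,j)\text{ for some }j.
\end{equation}
We set $d=\rho_v-\rho_w\ge0$.

\subsection{The ideal of a patch}
For $x\in U_v$, the space $F_i$ has a unique basis of the form
\[
e_{v(c)}+\sum_{t>i}M^{(i)}_{tc}e_{v(t)},\qquad c\le i.
\]
The ring $\CC[U_v]$ is a positively graded polynomial ring in which $M^{(i)}_{tc}$ is homogeneous of degree $t-c$. Its homogeneous maximal ideal $\mm$ is the ideal of~$\pi_v$. Expanding the basis of $F_i$ in the basis of~$F_{i'}$, we get
\begin{equation}\label{eq:M}
M^{(i)}_{tc}=M^{(i')}_{tc}+\sum_{i<s\le i'}M^{(i')}_{ts}M^{(i)}_{sc}\qquad(c\le i\le i'<t).
\end{equation}
Write $M[R,C]$ for the submatrix of $M$ with rows $R$ and columns~$C$. If $|R|=|C|$, then
\begin{equation}\label{eq:minor}
\det M^{(i)}[R,C]=\pm\,p_J/p_{v([1,i])},\qquad J=v\bigl(([1,i]\setminus C)\cup R\bigr).
\end{equation}

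Let $I\subset\CC[U_v]$ be the ideal of~$Y_{v,w}$. By Fulton's theorem~\cite{Fu} (see \cite{Ne} for its form on patches), $I$ is generated by the minors of size $i-\rho_w(i,j)+1$ of the maps $F_i\to\CC^n/E_j$. For $a=(i,j)$, put
\[
N_a=M^{(i)}[\NE(a),\SW(a)].
\]
In the basis above, the map $F_i\to\CC^n/E_j$ is block triangular, with diagonal blocks $N_a$ and an identity matrix of size $i-\rho_v(a)$. This gives the following statement.

\begin{lemma}\label{lem:fulton}
The ideal $I$ is generated by the minors of size $d(a)+1$ of the matrices~$N_a$.
\end{lemma}

\section{Short descriptions of patches}\label{sec:short}

Let $R$ and $C$ be subsets of $[1,n]$ of the same size $k\ge1$. Put
\[
g(a)=|R\cap\NE(a)|+|C\cap\SW(a)|-k,\qquad D(R,C)=\{a: d(a)<g(a)\}.
\]
We make $D(R,C)$ into a graph by joining any two comparable nodes. A node $a\in D(R,C)$ is \emph{tight} if $d(a)=k-1$. In this case $g(a)=k$, that is, $R\subset\NE(a)$ and $C\subset\SW(a)$.

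\begin{definition}
A triple $\kappa=(R,C,K)$ is \emph{critical} if $K$ is a connected component of $D(R,C)$ all of whose nodes are tight. We then set
\[
J(\kappa)=v\bigl(([1,i]\setminus C)\cup R\bigr),
\]
where $i$ is the smallest first coordinate of a node of~$K$.
\end{definition}

\begin{theorem}\label{th:main}
Let $G=SL_n$ and $v\le w$. The patch $Y_{v,w}$ is described by the conditions
\begin{align}
p_{v([1,i])}(x)&\ne0\quad\text{for all $i$ such that $vs_i\le w$};\label{eq:ineq}\\
p_{J(\kappa)}(x)&=0\quad\text{for all critical triples $\kappa$}.\label{eq:eq}
\end{align}
Every description of $Y_{v,w}$ contains all the inequalities \eqref{eq:ineq}, and has at least as many equations as there are critical triples. The number of critical triples equals both $\nu(v,w)$ and $\mu(v,w)$.
\end{theorem}

\begin{example}
If $v=w$, then $d=0$, so $k=1$ in every critical triple. The set $D(\{t\},\{c\})$ is nonempty exactly when $c<t$ and $w(c)<w(t)$, and it is then a rectangle. We obtain the equations $p_{w([1,c-1]\cup\{t\})}=0$ of \cite[Corollary~4.10]{FZ}.

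In Section~\ref{sec:example}, the graph $D(\{6\},\{1\})$ has two components,
\[
\{(1,3),(1,4),(1,5),(2,5),(3,5)\}\quad\text{and}\quad\{(5,1)\}.
\]
They account for $p_6$ and $p_{23456}$ in~\eqref{eq:six}.
\end{example}

In this section we prove that \eqref{eq:ineq}--\eqref{eq:eq} is a description. For a tight node $a\in D(R,C)$, put $f_a=\det N_a[R,C]$. As $R$, $C$, and $a$ vary, these are exactly the generators in Lemma~\ref{lem:fulton}.

\begin{lemma}\label{lem:compare}
Let $a,b\in D(R,C)$ be comparable, with $a$ tight. If $b$ is tight, then $f_a\equiv f_b$ modulo~$\mm I$. Otherwise $f_a\in\mm I$.
\end{lemma}

\begin{proof}
Write $a=(i,j)$, $b=(i',j')$, $M=M^{(i)}$, and $M'=M^{(i')}$. Suppose first that $a\le b$. Then $C\subset\SW(b)$, so $R'=R\cap\NE(b)$ has $g(b)>d(b)$ elements. For $t\in R'$ and $c\in C$, formula \eqref{eq:M} gives
\[
M_{tc}-\sum_{\substack{i<s\le i'\\ v(s)>j}}M'_{ts}M_{sc}
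=M'_{tc}+\sum_{\substack{i<s\le i'\\ v(s)\le j}}M'_{ts}M_{sc}.
\]
On the left $s\in\NE(a)$, and on the right $s\in\SW(b)$. Let $Z$ be the matrix obtained from $N_a[R,C]$ by placing these entries in the rows~$R'$.

By the left side, $Z$ arises from $N_a[R,C]$ by adding $\mm$-multiples of rows of $N_a[\NE(a),C]$. Hence $\det Z\equiv f_a$ modulo~$\mm I$. By the right side, $Z[R',C]$ arises from $N_b[R',C]$ by adding $\mm$-multiples of columns of $N_b[R',\SW(b)]$. All minors of $N_b$ of size $|R'|$ lie in~$I$. So each maximal minor of $Z[R',C]$ lies in $I$ and is congruent modulo $\mm I$ to the corresponding minor of~$N_b$.

If $R'\ne R$, Laplace expansion along $R'$ gives $\det Z\in\mm I$. If $R'=R$, then $\det Z\equiv\det N_b[R,C]$. This last minor is $f_b$ if $d(b)=k-1$, and lies in $\mm I$ if $d(b)<k-1$.

If $b\le a$, the same argument applies with rows and columns exchanged. One uses $C'=C\cap\SW(b)$ and the identity
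\[
M_{tc}+\sum_{\substack{i'<s\le i\\ v(s)\le j}}M_{ts}M'_{sc}
=M'_{tc}-\sum_{\substack{i'<s\le i\\ v(s)>j}}M_{ts}M'_{sc}\qquad(t\in R,\ c\in C').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gen}
For each critical triple $(R,C,K)$, choose a node $a\in K$. The resulting minors $f_a$ generate~$I$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:compare} along paths in $D(R,C)$. If all nodes of a component are tight, their minors agree modulo~$\mm I$. In any other component, the minors of all tight nodes lie in~$\mm I$. Thus the chosen minors span $I/\mm I$, and the graded Nakayama lemma applies.
\end{proof}

\begin{proposition}\label{prop:desc}
Conditions \eqref{eq:ineq}--\eqref{eq:eq} describe~$Y_{v,w}$.
\end{proposition}

\begin{proof}
By \eqref{eq:minor} and Proposition~\ref{prop:gen}, the equations \eqref{eq:eq} define $Y_{v,w}$ inside~$U_v$. It remains to show that every solution $x$ of \eqref{eq:ineq}--\eqref{eq:eq} lies in~$U_v$. Set $p_\emptyset=p_{[1,n]}=1$. We prove $p_{v([1,i])}(x)\ne0$ by induction on~$i$, and may assume that $vs_i\not\le w$.

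Let $m>i$ be the least index such that $m=n$ or $vs_m\le w$. Then $v(i)<\dots<v(m)$ and $p_{v([1,m])}(x)\ne0$. Since $vs_i\not\le w$, we have $d(i,j)=0$ for some $j$ with $v(i)\le j<v(i+1)$. For $i<t\le m$, the node $(i,j)$ lies in $D(\{t\},\{i\})$. Its component gives a critical triple and has no node further left. Hence $p_{v([1,i-1]\cup\{t\})}(x)=0$ for these~$t$.

Choose a nonzero vector in $F_i$ whose coordinates $v(1),\dots,v(i-1)$ vanish. By the induction hypothesis, for $t\ge i$ its coordinate $v(t)$ vanishes if and only if $p_{v([1,i-1]\cup\{t\})}(x)=0$. This cannot happen for all $t\in[i,m]$, because $p_{v([1,m])}(x)\ne0$. Therefore $p_{v([1,i])}(x)\neq0$.
\end{proof}

\section{On the number of equations defining a patch}\label{sec:lower}

The lower bound in Theorem~\ref{th:main} rests on the following statement.

\begin{proposition}\label{prop:test}
There are flags $x_\kappa\in U_v\setminus X_w$, one for each critical triple~$\kappa$, such that every Pl\"ucker coordinate vanishing on $X_w$ is nonzero at $x_\kappa$ for at most one~$\kappa$.
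\end{proposition}

Fix $\kappa=(R,C,K)$, with $k$ and $g$ as in Section~\ref{sec:short}. We first move $v$ up in the Bruhat order to a more convenient permutation~$y$. From $y$ we build a permutation $u$ that violates the rank conditions of $X_w$ exactly on~$K$. We then choose $x_\kappa$ in $X_u^\circ\cap U_v$, with enough control to recover $\kappa$ from any equation that excludes it.

\subsection{Moving up in the Bruhat order}
Let $[i_1,i_2]\times[j_1,j_2]$ be the smallest rectangle containing~$K$. Then $C\subset\SW(i_1,j_1)$ and $R\subset\NE(i_2,j_2)$. Call a node $(i,j)$ \emph{remote} if
\[
i>i_2\text{ and }j<j_1,\qquad\text{or}\qquad i<i_1\text{ and }j>j_2.
\]
Every node $b\in D(R,C)\setminus K$ is remote. Indeed, each node of $K$ is strictly northwest or strictly southeast of~$b$. Nodes on opposite sides of $b$ are incomparable, so the connected graph $K$ lies on one side.

Define three sets of heights:
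\begin{gather*}
L_1=\{v(s): i_1<s\le i_2,\ v(s)\le j_1\},\qquad L_2=[j_1+1,j_2],\\
L_3=\{v(s): i_1<s\le i_2,\ v(s)>j_2\}.
\end{gather*}
Their union $L$ is disjoint from $v(R\cup C)$. Let $H\subset B$ be the group of unitriangular matrices whose nonzero off-diagonal entries all lie in the blocks $L_\alpha\times L_\beta$ with $\alpha<\beta$.

For a permutation~$y$, put $d_y=\rho_y-\rho_w$. We call $y$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $y\le w$, and $y^{-1}(l)=v^{-1}(l)$ for all $l\notin L$;
\item[(A2)] $d_y=k-1$ on $K$, and $d_y\ge g$ at all nodes that are neither remote nor in~$K$;
\item[(A3)] $\pi_v$ lies in the closure of $H\pi_y$;
\item[(A4)] for $a\in K$ and $l\in L_2$, if the dot of $v$ of height $l$ lies in $\SW(a)$ (resp.\ $\NE(a)$), then the dot of $y$ of height $l$ lies in $\SW_y(a)$ (resp.\ $\NE_y(a)$).
\end{enumerate}
The permutation $v$ is admissible. From now on, $y$ is an admissible permutation of maximal length. By (A1), the dots $R$ and $C$ of $v$ are also dots of~$y$. Put
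\begin{gather*}
P_+=\SE_y(i_2,j_1),\qquad P_-=\NW_y(i_1,j_2),\qquad S=R\sqcup C\sqcup P_+\sqcup P_-,\\
h(a)=g(a)-|P_+\cap\NW_y(a)|-|P_-\cap\SE_y(a)|.
\end{gather*}
Three properties of $h$ follow directly from the definition.
\begin{enumerate}
\item[(H1)] $h=g$ at every node that is not remote.
\item[(H2)] $\Delta h$ is the indicator function of the dots of $y$ in~$S$.
\item[(H3)] In the region $i\ge i_1$, $j\le j_2$, the function $h$ weakly decreases as one moves right or down. In the region $i\le i_2$, $j\ge j_1$, it weakly decreases as one moves left or up.
\end{enumerate}

\begin{lemma}\label{lem:push}
We have $d_y\ge h$ at every node outside~$K$.
\end{lemma}

\begin{proof}
Put $\psi=d_y-h$. By (A2) and (H1), $\psi=-1$ on~$K$, and any other node with $\psi<0$ is remote. Suppose that there is such a node $b=(i',j')$ with $i'>i_2$ and $j'<j_1$, and choose it with $i'-j'$ minimal. We shall construct an admissible permutation longer than~$y$. (For a remote node on the other side, rotate the argument by $180^\circ$; then $L_3$ takes the place of~$L_1$.)

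Let $Q=\NW_y(b)\setminus S$. We claim that
\begin{equation}\label{eq:psi}
\psi(a)\ge1-|Q\cap\SE_y(a)|\qquad\text{if }a=(i,j),\ i_1\le i<i',\ j'<j\le j_2.
\end{equation}
By (H2), $\Delta\psi$ is at most the indicator function of the dots of $y$ outside~$S$. Summing over $[i+1,i']\times[j'+1,j]$ gives
\[
\psi(i',j)+\psi(i,j')-\psi(a)-\psi(b)\le|Q\cap\SE_y(a)|.
\]
The nodes $(i',j)$ and $(i,j')$ are not in $K$ and are not remote on the northwest side. By the choice of~$b$, the function $\psi$ is nonnegative at both. Since $\psi(b)\le-1$, this proves~\eqref{eq:psi}.

In particular, $Q$ meets $\SE_y(a)$ for every $a\in K$. Let $s$ be the rightmost dot of $Q$ with $y(s)\le j_1$. A node of $K$ with second coordinate $j_1$ shows that $s$ exists and $s>i_1$. Also $s\le i_2$, since $s\notin P_+$. It follows from (A1) that $y(s)\in L_1$. Let $t$ be the lowest dot of $Q$ to the right of~$s$. A node of $K$ with first coordinate $i_2$ shows that $t$ exists and $y(t)\le j_2$. The choice of $s$ gives $y(t)>j_1$, so $y(t)\in L_2$.

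Let $y'$ be obtained from $y$ by exchanging the values $y(s)$ and~$y(t)$. Then $y'>y$, and $\rho_y-\rho_{y'}$ is the indicator function of the rectangle
\[
\Pi=[s,t-1]\times[y(s),y(t)-1].
\]
Every $a\in\Pi$ is in the range of~\eqref{eq:psi}, and $Q\cap\SE_y(a)=\emptyset$ by the choice of~$t$. Thus $\psi\ge1$ on~$\Pi$, and so $\Pi\cap K=\emptyset$.

We now check that $y'$ is admissible. For $a\in\Pi$, property (H3) gives $d_y(a)>h(a)\ge h(b)>d_y(b)\ge0$. Hence $y'\le w$, and (A1) holds. Condition (A2) follows from (H1) and the inequality $\psi\ge1$ on~$\Pi$. The transformations $e_{y(t)}\mapsto e_{y(t)}+\lambda e_{y(s)}$ lie in~$H$, and the image of $\pi_{y'}$ under them tends to $\pi_y$ as $\lambda\to\infty$. This gives~(A3).

For (A4), the only height in $L_2$ that moves is~$y(t)$, and it moves left, from column $t$ to column~$s$. Let $a=(i,j)\in K$. If $t\in\SW_y(a)$, the moved dot stays southwest of~$a$. If $t\in\NE_y(a)$, then $y(s)\le j<y(t)$ and $i<t$. Since $a\notin\Pi$, we get $i<s$, so the moved dot stays northeast of~$a$. Thus $y'$ is admissible, a contradiction.
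\end{proof}

\subsection{The cell of the test flag}
Put $h^+=\max(h,0)$ and $h^-=\max(-h,0)$.

\begin{lemma}\label{lem:u}
There is a permutation $u$ with $\rho_u=\rho_y-h^+$. It agrees with $y$ outside~$S$, and
\begin{equation}\label{eq:u}
\rho_u=\rho_w-1\ \text{ on }K,\qquad \rho_u\ge\rho_w\ \text{ outside }K.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\Delta h^-\le0$. Fix a node of~$K$. Each unit square lies in one of the four closed quadrants at this node. In the northeast and southwest quadrants, $h=g\ge0$, so $h^-=0$. In the other two, let $\alpha,\delta$ be the values of $-h$ at the northwest and southeast corners of the square, and let $\beta,\gamma$ be its values at the remaining corners. By (H3), both $\beta$ and $\gamma$ lie between $\alpha$ and~$\delta$. By (H2), $\beta+\gamma\le\alpha+\delta$. Under these conditions the last inequality persists when an increasing convex function is applied to all four numbers. Hence $\Delta h^-\le0$.

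Since $h^+=h+h^-$, the integer matrix $\Delta(\rho_y-h^+)$ is at least the indicator function of the dots of $y$ outside~$S$. On the boundary of $[0,n]^2$ we have $h\le g\le0$, so $h^+=0$ there, and all row and column sums of this matrix equal~$1$. It is therefore the matrix of the required permutation~$u$. On $K$ we have $h=k$ and $d_y=k-1$. Outside $K$ we have $d_y\ge h^+$ by Lemma~\ref{lem:push} and~(A1). This proves~\eqref{eq:u}.
\end{proof}

\subsection{The test flag}
Let $B_S\subset B$ be the group of unitriangular matrices whose nonzero off-diagonal entries lie in $y(S)\times y(S)$. The permutations $y\le u$ agree outside~$S$, so their restrictions to $S$ are comparable in the same way. The Bruhat decomposition of the flag variety of $\CC^{y(S)}$ then shows that $\pi_y$ lies in the closure of $B_S\pi_u$. By (A3), $\pi_v$ lies in the closure of $HB_S\pi_u$. Since $U_v$ is open, there are $\eta\in H$ and $\beta\in B_S$ such that
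\[
x_\kappa=\eta\beta\pi_u\in U_v.
\]
The group $H$ is the product of its root subgroups in any order \cite[14.4]{Bo}. So we can write $\eta=\eta'\eta''$ in~$H$, where $\eta'$ is lower triangular and $\eta''$ is upper triangular in the ordered basis $e_{v(1)},\dots,e_{v(n)}$. The factor $\eta'$ preserves~$U_v$. Discarding it, we may and do assume that
\begin{equation}\label{eq:eta}
\eta_{v(s),v(t)}=0\qquad\text{whenever }s>t.
\end{equation}
The flag $x_\kappa=(F_i)$ lies in $X_u^\circ$, so it is outside $X_w$ by~\eqref{eq:u}.

\begin{lemma}\label{lem:flag}
Let $a=(i,j)\in K$.
\begin{enumerate}
\item If $c\in C$, then the coordinate $v(c)$ vanishes on $F_i\cap E_j$.
\item If $s\in\SW(a)\setminus C$ and $s\le i_1$, then $e_{v(s)}\in F_i\cap E_j$.
\item If $t\in R$, then $e_{v(t)}\in F_i+E_j$.
\item If $t\in\NE(a)\setminus R$ and $t>i_2$, then the coordinate $v(t)$ vanishes on $F_i+E_j$.
\end{enumerate}
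\end{lemma}

\begin{proof}
We have $S\cap\SW_y(a)=C$, $S\cap\NE_y(a)=R$, and $\rho_u(a)=\rho_y(a)-k$. Since $u$ agrees with $y$ outside~$S$, counting dots gives
\[
\SW_u(a)=\SW_y(a)\setminus C,\qquad \NE_u(a)=\NE_y(a)\setminus R.
\]
Let $V'$ be spanned by the $e_l$ with $l\in y(\SW_y(a)\setminus C)$, and $V''$ by the $e_l$ with $l\notin y(\NE_y(a)\setminus R)$. These are the intersection and the sum of $E_j$ with the $i$th subspace of~$\pi_u$. Both are $B_S$-stable. As $\eta\beta$ preserves~$E_j$, we obtain
\[
F_i\cap E_j=\eta V',\qquad F_i+E_j=\eta V''.
\]
The rows and columns of $\eta$ indexed by $v(R\cup C)$ are those of the identity matrix. This proves (1) and~(3).

In (2), the height $l=v(s)$ lies either outside $L$ or in~$L_2$. Hence $e_l\in V'$, by (A1) or~(A4). An off-diagonal entry in column $l$ of $\eta$ can be nonzero only in a row $v(s')\in L_1$. Such a row has $s'>i_1\ge s$, so the entry vanishes by~\eqref{eq:eta}. Thus $\eta e_l=e_l$.

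In (4), the coordinate $l=v(t)$ vanishes on~$V''$, again by (A1) or~(A4). An off-diagonal entry in row $l$ of $\eta$ can be nonzero only in a column $v(t')\in L_3$. Such a column has $t'\le i_2<t$, so the entry vanishes by~\eqref{eq:eta}. Thus the coordinate $l$ vanishes on~$\eta V''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Let $p_J$ vanish on~$X_w$, and put $i=|J|$. By \eqref{eq:vanish}, we can fix a node $a=(i,j)$ with $|J\cap[1,j]|<\rho_w(a)$. Suppose that $p_J(x_\kappa)\ne0$. We show that $J$ and $a$ determine~$\kappa$.

The projection $F_i\to\CC^J$ is bijective. It induces an injection and a surjection
\[
F_i\cap E_j\to\CC^{J\cap[1,j]},\qquad (F_i+E_j)/E_j\to\CC^{J\setminus[1,j]}.
\]
The first gives $\rho_u(a)\le|J\cap[1,j]|<\rho_w(a)$. By \eqref{eq:u}, we have $a\in K$ and $\rho_u(a)=|J\cap[1,j]|$. So both maps are bijective. Consequently, the heights in parts (2) and (3) of Lemma~\ref{lem:flag} belong to~$J$, and those in parts (1) and (4) do not.

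Recall that $C\subset[1,i_1]$ and $R\subset[i_2+1,n]$. We conclude that, with $k=d(a)+1$:
\begin{itemize}
\item $C$ consists of the $k$ leftmost dots of $\SW(a)$ whose heights are not in~$J$;
\item $R$ consists of the $k$ rightmost dots of $\NE(a)$ whose heights are in~$J$;
\item $K$ is the component of $D(R,C)$ containing~$a$.\qedhere
\end{itemize}
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Proposition~\ref{prop:desc}. Take any description of~$Y_{v,w}$. Its equations hold on the closure~$X_w$. Its inequalities hold at~$\pi_v$, so they have the form $p_{v([1,i])}\ne0$ and hold throughout~$U_v$.

If $vs_i\le w$, then $\pi_{vs_i}$ lies in $X_w\setminus U_v$, and only the inequality of level $i$ can exclude it. So all of \eqref{eq:ineq} must be present. Each flag $x_\kappa$ must be excluded by an equation, and by Proposition~\ref{prop:test} different triples require different equations. Thus $\nu(v,w)$ is the number of critical triples.

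Proposition~\ref{prop:gen} now gives $\mu(v,w)\le\nu(v,w)$. Since $\mu(v,w)=\dim I/\mm I$, some $\mu(v,w)$ of the minors in that proposition already generate~$I$. They define $Y_{v,w}$ in~$U_v$, so $\nu(v,w)\le\mu(v,w)$.
\end{proof}

\begin{corollary}\label{cor:lci}
In type~$A$, the patch $Y_{v,w}$ has a description with $\codim X_w$ equations if and only if $X_w$ is a local complete intersection at~$\pi_v$.
\end{corollary}

The test flags also handle one Schubert variety inside another, the setting of \cite[Corollary~6.4]{FZ}.

\begin{corollary}
Let $v\le w\le z$. The least number of equations $p_J=0$ defining $Y_{v,w}$ as a subset of $Y_{v,z}$ is the number of critical triples $(R,C,K)$ for $(v,w)$ such that $\rho_z<\rho_w$ everywhere on~$K$.
\end{corollary}

\begin{proof}
For these triples, \eqref{eq:u} gives $x_\kappa\in X_z$, so each requires its own equation. For any other triple, choose $a\in K$ with $\rho_z(a)=\rho_w(a)$ in Proposition~\ref{prop:gen}. Then $f_a$ vanishes on $Y_{v,z}$ and can be omitted.
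\end{proof}

\section{Patches in other types}\label{sec:types}

\begin{theorem}\label{th:types}
For a simple group $G$, the following are equivalent:
\begin{enumerate}
\item $\nu(v,w)=\codim X_w$ whenever $\pi_v$ is a smooth point of~$X_w$;
\item $G$ has type $A$ or rank~$2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In type~$A$, statement (1) follows from Corollary~\ref{cor:lci}. In rank~$2$, the case $w=e$ is covered by \cite[Theorem~4.8]{FZ}. If $w\ne e$, then $w$ is maximal in its coset modulo the stabilizer of some~$\omega_i$. The orbit $W\omega_i$ is a chain in the Bruhat order, and $X_w$ is defined by the $\codim X_w$ equations $p_\gamma=0$ with $\gamma>w\omega_i$.

For the converse we use $T$-stable curves; see~\cite{Ca}. Exactly $\dim G/B$ of them pass through~$\pi_v$, one for each reflection~$\sigma$, and their tangent directions are independent. On the curve for~$\sigma$, only the coordinates $p_{v\omega_i}$ and $p_{\sigma v\omega_i}$ are nonzero. The difference $\sigma v\omega_i-v\omega_i$ is a multiple of the root of~$\sigma$, so an equation excludes at most one curve. If $X_w$ is smooth at~$\pi_v$, at least $\codim X_w$ curves must be excluded. Hence in a description with $\codim X_w$ equations, each equation $p_\gamma=0$, say of level~$i$, has $\gamma-v\omega_i$ proportional to a root. Call such coordinates $p_\gamma$ \emph{adjacent} to~$v$.

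It thus suffices to find a smooth point $\pi_v\in X_w$ and a point $x\in U_v\setminus X_w$ at which every adjacent coordinate vanishing on $X_w$ is zero. Such an example passes from a standard Levi subgroup to~$G$. Indeed, a Pl\"ucker coordinate of $G$ restricts on the smaller flag variety to a Pl\"ucker coordinate, to a nowhere vanishing section, or to zero; and a root in the span of the roots of the Levi subgroup is one of those roots. So we may assume that $G$ has type $B_3$, $C_3$, or~$D_4$.

Use the standard representation, with basis vectors $e_{\pm l}$ of weights $\pm\varepsilon_l$, together with $e_0$ in type~$B_3$. In all three types, $G/B$ is the variety of isotropic flags $F_1\subset F_2\subset F_3$. The condition $F_2\cap\langle e_1,e_2\rangle\ne0$ defines an irreducible closed $B$-stable subset, hence a Schubert variety~$X_w$. Let $\pi_v$ be the flag
\[
\langle e_1\rangle\subset\langle e_1,e_3\rangle\subset\langle e_1,e_2,e_3\rangle.
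\]
On $U_v$, the plane $F_2$ has a basis $f_1=e_1+\cdots$, $f_3=e_3+\cdots$, where the omitted terms involve neither $e_1$ nor~$e_3$. The flag lies in $X_w$ exactly when $f_1=e_1+\lambda e_2$ for some~$\lambda$. Isotropy then determines the $e_{-1}$-coordinate of $f_3$ and, in the orthogonal cases, its $e_{-3}$-coordinate. The other coordinates are free. These planes form an affine space, so $X_w$ is smooth at~$\pi_v$.

Put $\xi=e_1+e_2+e_{-3}$ and $\zeta=e_3\pm e_{-2}$, with the sign that makes $\xi$ and $\zeta$ orthogonal. The flag
\[
x=\bigl(\langle\xi\rangle\subset\langle\xi,\zeta\rangle\subset\langle\xi,\zeta,e_1\rangle\bigr)
\]
lies in $U_v\setminus X_w$. Replacing its plane by $\langle\xi,e_1\rangle$ gives a flag in~$X_w$. So a coordinate that vanishes on $X_w$ but not at $x$ must have level~$2$. The nonzero coordinates of $x$ of that level have weights
\[
\varepsilon_1+\varepsilon_3,\quad \varepsilon_1-\varepsilon_2,\quad \varepsilon_2+\varepsilon_3,\quad -\varepsilon_2-\varepsilon_3.
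\]
The first three correspond to coordinate planes meeting $\langle e_1,e_2\rangle$, so these coordinates do not vanish on~$X_w$. The last weight differs from $v\omega_2$ by $\varepsilon_1+\varepsilon_2+2\varepsilon_3$, which is not proportional to a root. Thus $x$ has the required property.
\end{proof}

In these examples $\nu>\mu$. The opposite inequality also occurs for~$Sp_6$. Take $v=e$, and let $X_w$ be given by $\dim(F_3\cap\langle e_1,e_2,e_3\rangle)\ge2$. Up to an affine factor, the patch consists of the symmetric $3\times3$ matrices of rank at most~$1$, so $\mu=6$. The rank of a symmetric matrix is the largest size of a nonzero principal minor, and the principal minors are Pl\"ucker coordinates. Hence $\nu\le4$.

\section{Randomized and quantum cell recognition}\label{sec:rec}

We turn to Problem~\ref{prob:rec}. The input is the binary string recording which Pl\"ucker coordinates vanish at~$x$, and a query reads one bit of it (in superposition, in the quantum case). For every~$x$, the algorithm must name the cell of $x$ with probability at least~$2/3$. We need two results about a function $\phi$ on a set of binary strings.
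\begin{enumerate}
\item[(Q1)] (Lin and Lin~\cite{LL}.) If a deterministic algorithm computes $\phi$ with at most $q$ queries, and a rule for guessing each answer in advance errs at most $m\ge1$ times on any input, then $O(\sqrt{qm})$ quantum queries suffice.
\item[(Q2)] (Ambainis's adversary method, in the spectral form stated in~\cite{HLS}.) Let $\Gamma\neq0$ be a nonnegative symmetric matrix indexed by inputs, vanishing on pairs with equal values of~$\phi$. Let $\Gamma_b$ retain only the entries for pairs that differ in bit~$b$. Then $\Omega(\|\Gamma\|/\max_b\|\Gamma_b\|)$ quantum queries are necessary.
\end{enumerate}

\begin{theorem}
For simple groups of rank~$r$, the number of queries needed to recognize the Schubert cell of a point is $\Theta(r^2)$ for randomized algorithms and $\Theta(r^{3/2})$ for quantum algorithms.
\end{theorem}

\begin{proof}
We may assume that $G$ is classical and $r$ is large. With the standard ordering of weights, \cite[Algorithm~5.5]{FZ} has $r$ stages. Each stage tests at most $2r$ coordinates and stops at the first nonzero one. This gives the classical upper bound. The quantum upper bound follows from (Q1) by always guessing that the coordinate vanishes.

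Next, take a general point on each $T$-stable curve through~$\pi_e$. These $\dim G/B$ points lie outside~$X_e^\circ$. As in Section~\ref{sec:types}, their strings differ from that of $\pi_e$ in pairwise disjoint sets of bits. On input~$\pi_e$, a randomized algorithm must query each of these sets with probability at least~$1/3$. So it needs at least $\frac13\dim G/B$ queries.

For the quantum lower bound, put $n=r$ and restrict to the inputs~$\pi_u$, where $u$ runs over a parabolic subgroup of type~$A_{n-1}$. Each nonconstant bit records whether $u([1,|J|])=J$ for some~$J$. For $0\le j<n/4$, call two permutations $j$-equivalent if they agree in the first $j$ and the last $j$ positions. Let $A_j$ be the matrix that averages over the $j$-equivalence classes. Let $\Gamma$ be $\sum_jA_j$ with its diagonal replaced by zeros. Its row sums are at least $n/8$, so $\|\Gamma\|\ge n/8$.

Fix $J$, and put $m=\min(|J|,n-|J|)$ and $\Sigma=\{u:u([1,|J|])=J\}$. Then $\|\Gamma_J\|$ is the norm of the block of $\Gamma$ with rows in $\Sigma$ and columns outside~$\Sigma$. The corresponding block of $A_j$ is zero if $j\ge m$. If $j<m$, the proportion of each $j$-equivalence class lying in $\Sigma$ is either $0$ or $\binom{n-2j}{m-j}^{-1}$. Therefore
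\[
\|\Gamma_J\|\le\sum_{0\le j<\min(m,\,n/4)}\binom{n-2j}{m-j}^{-1/2}.
\]
Here $n-2j>n/2$ and $1\le m-j\le(n-2j)/2$. The terms with $m-j\le2$ contribute $O(n^{-1/2})$, and each remaining term is $O(n^{-3/2})$. Thus $\|\Gamma_J\|=O(n^{-1/2})$, and (Q2) gives the lower bound $\Omega(n^{3/2})$.
\end{proof}

\end{document}
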